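\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\bone}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Knudsen gas in a snowflake}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a light ray undergoing Lambertian reflections in the $n$-th polygonal approximation of the von Koch snowflake. As $n$ goes to infinity, the trajectory converges in probability to the deterministic back and forth motion along its initial chord. In other words, a matte fractal wall is a perfect retroreflector. The result holds for all planar domains bounded by quasicircles that are porous on lines, for all approximating sequences, and for a large class of reflection laws. We also show that the diffusivity of Knudsen gas in a circular tube with such walls tends to zero.
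\end{abstract}

\maketitle

\section{Introduction}

We will identify the limit of Lambertian reflections in domains approximating a planar fractal. The Lambertian distribution, also called Knudsen's law, gives the outgoing ray an angle $\Theta$ with the inner normal whose density is $\frac12\cos\theta$, whatever the incoming direction may have been. It describes both light on a matte surface and a molecule of rarefied gas in a pore.

Here is our main result in its simplest case. Let $D_n$ be the $n$-th polygon in the usual construction of the von Koch snowflake $D$. Start a ray with speed 1 from a random point in a random direction, and let $Q^n(t)$ be its position at time $t$ under Lambertian reflections in $D_n$. Let $Q^\infty$ have the same initial condition, and let it reverse its velocity whenever it reaches $\partial D$. Then, for every $T$,
\begin{equation}\label{informal}
\sup_{t\le T}|Q^n(t)-Q^\infty(t)|\to0\qquad\text{in probability, as }n\to\infty .
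\end{equation}
Each single reflection erases the direction of the ray. Nevertheless, the accumulated effect of the reflections in the crevices of the wall is to send the ray back along the line on which it arrived.

We next describe the origin of the problem and earlier work.

Comets, Popov, Sch\"utz and Vachkovskaia \cite{CPSV09} constructed stochastic billiards in domains with Lipschitz, almost everywhere $C^1$ boundaries and proved that they are exponentially ergodic. They proved invariance principles in random tubes in \cite{CPSV10}. A fractal boundary has no normal vector, so one has to reflect in approximating domains and pass to the limit. Lapidus and Niemeyer \cite{LN} proposed this for specular reflections in the snowflake. Burdzy and Tadi\'c \cite{BT} analyzed Lambertian reflections in long tubes as a first step towards fractal domains. Burdzy and Gauthier \cite{BG} continued that program by finding the diffusion limit for the angular position of the ray in a thin, smooth, almost circular tube. We know of no earlier limit theorem for random reflections in prefractal domains.

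The effect of fractal roughness on Knudsen diffusion has been debated in physics. Simulations by Malek and Coppens \cite{MC} indicated that transport through a pore does not depend on the roughness. Those by Russ, Zschiegner, Bunde and K\"arger \cite{RZBK} showed that both transport and self-diffusion decrease with it. In our planar setting, we prove that the diffusivity tends to zero, and that in the limit only the molecules which never touch the wall get through a pore.

Asymptotically perfect retroreflectors can be built from carefully designed \emph{mirrors}; see Plakhov \cite{P} and Angel, Burdzy and Sheffield \cite{ABS}. It is also well known that shadowing makes a rough matte surface brighter in the direction of the source (the opposition effect, see \cite{H}). In \eqref{informal} no design is involved, and all of the light is returned.

\medskip

The mechanism behind the proof can be described heuristically. At each dyadic scale, an incoming ray has probability of order $\eps$ of missing a protrusion of the wall by an angle less than $\eps$. Hence the piece of wall of size $2^{-k}$ which it hits sees the interior of the domain through a window of angle about $1/k$. A ray that has reached the finest scale must climb back through all the scales to get away. At scale $2^{-k}$ it has a chance of order at least $1/k$ of leaving through the window, and $\sum 1/k=\infty$. So it leaves through a very narrow window, which contains the line of arrival.

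The rigorous argument is a borderline energy estimate for a truncated Riesz potential of the illuminated part of the wall. It shows that \emph{every} function of a chord can be approximated by a Lipschitz function of the endpoint of the chord, in the energy norm of the billiard. We transfer this to trajectories by a version of the forward--backward martingale decomposition of Lyons and Zheng \cite{LZ}. Two geometric steps have known relatives. Lemma \ref{count} is a quantitative counterpart of the theorem of J\"arvenp\"a\"a, J\"arvenp\"a\"a, MacManus and O'Neil \cite{JJMO} that visible parts of quasicircles have dimension one. The comparison of neighborhoods in Lemma \ref{graph} is a standard device for porous sets (cf.\ \cite{MV}).

Our method gives no rate in \eqref{informal}, and it is planar. We leave open the time scale on which the ray forgets its chord, the case of walls whose roughness is not uniform, and higher dimensions.

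\subsection{Organization of the paper}

Section \ref{sec:model} contains the model and the results on reflections. In Section \ref{sec:chords} we state the approximation theorem for functions of chords, Theorem \ref{density}, which involves no probability and may be of independent interest. It is proved in Section \ref{sec:chordproofs}. The results of Section \ref{sec:model} are derived from it in Section \ref{sec:proofs}.

\section{Reflections in a fractal domain: model and results}\label{sec:model}

We write $\bS$ for the unit circle, $B(x,r)$ for an open disc, and $|\cdot|$ for length or area. A \emph{quasicircle} is the image of $\bS$ under a quasisymmetric (equivalently, quasiconformal) homeomorphism $\Phi$ of $\R^2$. Quasisymmetry means that, for some homeomorphism $\phi$ of $[0,\infty)$, the inequality $|x-y|\le t|x-z|$ implies $|\Phi(x)-\Phi(y)|\le\phi(t)|\Phi(x)-\Phi(z)|$; see \cite{GH}.

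Let $D\subset\R^2$ be a bounded domain with boundary $K$, and let $D_n$, $n\geq1$, be bounded domains. We make the following assumptions.
\begin{enumerate}
\item[$\mathbf{H1}$:] $K$ is the union of finitely many disjoint quasicircles.
\item[$\mathbf{H2}$:] For some $\kappa\in(0,1)$, every line segment $[p,q]$ contains a point at distance at least $\kappa|p-q|$ from $K$.
\item[$\mathbf{H3}$:] Each $D_n$ is bounded by finitely many disjoint piecewise $C^1$ Jordan curves. For every $\eps>0$ and all large $n$,
\[
\{z\in D:\dist(z,K)>\eps\}\subset D_n\subset\{z:\dist(z,D)<\eps\}.
\]
\end{enumerate}

\begin{remark}\label{examples}
(i) A set satisfying $\mathbf{H2}$ is called porous on lines (see \cite{C}). For curves, this is akin to the uniform wiggliness of \cite{BJ}. By the Lebesgue density theorem, $K$ meets every line in a set of length zero. Hence $|K|=0$.

(ii) The boundary of the von Koch snowflake is a quasicircle (see \cite{GH}), and its usual approximations satisfy $\mathbf{H3}$. Suppose that $\mathbf{H2}$ fails for it. Take a sequence of offending segments, rescale them by powers of 3 to lengths of order one, and pass to a limit. We obtain a segment covered by finitely many copies of the Koch arc. By Baire's theorem, one of the copies contains a segment. This is impossible, because every subarc contains a similar copy of the whole arc.
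\end{remark}

We will denote the position and velocity of the ray in $D_n$ by $Q^n(t)$ and $V^n(t)$. Angles at a boundary point are measured from the inner normal.

\medskip
{\narrower\noindent
($\mathbf{A}$) The ray moves along straight lines with speed 1. If it arrives at $x\in\partial D_n$ and its reversed velocity has angle $\theta$, then, given the past, the outgoing angle has distribution $\calR_{n,x}(\theta,\cdot)$. The Markov kernels $\calR_{n,x}$ are measurable in $x$ and self-adjoint on $L^2((-\pi/2,\pi/2),\cos\theta\,d\theta)$. Their spectra lie in $[-1+\alpha,1]$, where $\alpha>0$ does not depend on $n$ or $x$.\par}
\medskip

The main example is the Lambertian law $\calR_{n,x}(\theta,d\theta')=\frac12\cos\theta'\,d\theta'$, for which $\alpha=1$. Another is Maxwell's law, in which each reflection is Lambertian with probability $\alpha$ and specular otherwise. The process is well defined for almost every initial condition, and the uniform distribution on $D_n\times\bS$ is stationary (see Section \ref{sec:proofs}).

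Given $(z,v)\in D\times\bS$, let $Q^\infty$ be the path that starts at $z$ with velocity $v$, moves along a straight line, and reverses its velocity each time it hits $K$. If $Q^n$ is started from a point of $D\setminus D_n$, we define it arbitrarily.

\begin{theorem}\label{main}
Assume $\mathbf{H1}$--$\mathbf{H3}$ and $(\mathbf{A})$. Let $Q^n$ and $Q^\infty$ have the same initial position and velocity, chosen according to an absolutely continuous distribution on $D\times\bS$. Then, for every $T<\infty$,
\[
\sup_{t\le T}|Q^n(t)-Q^\infty(t)|\to0
\]
in probability as $n\to\infty$.
\end{theorem}

The next theorem concerns a tire as in \cite{BG}, but with fractal walls. Think of $D$ as a closed tube going around the origin.

\begin{theorem}\label{tire}
Assume $\mathbf{H1}$--$\mathbf{H3}$ and $(\mathbf{A})$, and suppose that $0\notin\overline D$. Let $\beta^n(t)$ be a continuous version of the angular coordinate of the stationary process $Q^n(t)$. Then
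\[
\lim_{n\to\infty}\ \limsup_{t\to\infty}\ \frac1t\,\E\left(\beta^n(t)-\beta^n(0)\right)^2=0 .
\]
\end{theorem}

In the following corollary, the part of $D$ between two parallel lines represents a pore.

\begin{corollary}\label{pore}
Assume $\mathbf{H1}$--$\mathbf{H3}$ and $(\mathbf{A})$. Let $H_0$ and $H_1$ be disjoint closed half-planes. Let the ray start from $Z\in D\cap\partial H_0$ in a direction $V$ pointing out of $H_0$, where $(Z,V)$ has a density with respect to length and angle. The probability that $Q^n$ hits $H_1$ before returning to $H_0$ converges to the probability that the half-line from $Z$ in direction $V$ hits $H_1$ before $K$.
\end{corollary}

\begin{remark}
The spectral condition in ($\mathbf{A}$) excludes pure specular reflection, and the theorem is false for that law. In the usual approximations of the snowflake, specular reflections keep the velocity in one orbit of the symmetry group of a triangle. For almost every $v$, the orbit of $v$ does not contain $-v$.
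\end{remark}

All three results will be proved in Section \ref{sec:proofs}.

\section{Chords of a fractal domain: model and results}\label{sec:chords}

A \emph{chord} $\xi$ of $D$ is a connected component of the intersection of $D$ with an oriented line. We denote its initial point by $\xi^-$, its final point by $\xi^+$, its length by $\ell(\xi)$, its direction by $v(\xi)$, and the reversed chord by $\bar\xi$. A chord is determined by $(\xi^+,v(\xi))$, so we regard the chords as a Borel subset of $K\times\bS$.

The kinematic measure $\lambda$ is obtained by counting chords on each line and integrating with respect to $dp\,dv$, where $v$ is the direction of the line and $p$ is its signed distance from the origin. It is invariant under reversal. By Fubini's theorem, for $\varphi\ge0$,
\begin{equation}\label{area}
\int_{D\times\bS}\varphi(z,v)\,dz\,dv=\int\Big(\int_\xi\varphi(z,v(\xi))\,dz\Big)\lambda(d\xi).
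\end{equation}
In particular, $\int\ell\,d\lambda=2\pi|D|$, so $\lambda(\ell\ge r)<\infty$ for $r>0$. If $|\xi^+-x|\le6r$, then the final piece of $\xi$ of length $\min(\ell(\xi),r)$ lies in $B(x,7r)$. Therefore, for Borel $S\subset\bS$,
\begin{equation}\label{local}
\int_{\{|\xi^+-x|\le6r,\ v(\xi)\in S\}}\min(\ell(\xi),r)\,\lambda(d\xi)\le49\pi r^2|S| .
\end{equation}

Let $\calH$ be the Hilbert space of real functions $f$ of a chord for which
\[
\|f\|^2:=\int\left(f(\xi)-f(\bar\xi)\right)^2\lambda(d\xi)+\int f(\xi)^2\,\ell(\xi)\,\lambda(d\xi)<\infty .
\]
For a Lipschitz function $u:\R^2\to\R$, put $u^+(\xi)=u(\xi^+)$. Then $u^+\in\calH$. The first term in $\|u^+\|^2$ is $\int(u(\xi^+)-u(\xi^-))^2d\lambda$. In a polygon, this would be the Dirichlet form of the chain of Lambertian reflection points, up to a constant factor. Also, in a polygon, any limit of functions $u^+$ would again depend on $\xi^+$ only, so that it would be constant on large families of chords. For our domains, no constraint survives in the limit.

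\begin{theorem}\label{density}
Assume $\mathbf{H1}$ and $\mathbf{H2}$. The functions $u^+$, with $u$ Lipschitz, are dense in $\calH$.
\end{theorem}

\section{Chords of a fractal domain: proofs}\label{sec:chordproofs}

The letters $c$ and $C$ will denote positive finite constants that may change from line to line. They may depend on $D$ and on the beam $\calB$ and the set $F$ introduced below, but not on scales, slopes or angles.

Assumption $\mathbf{H1}$ will be used only through the following standard fact.

\begin{lemma}\label{cigar}
There exist $A\ge1$ and $r_*>0$ with the following properties.

(i) If $y\notin D$ and $0<r\le r_*$, then there is $y'\notin D$ with $|y-y'|=r$.

(ii) If $y_1,y_2\notin D$ and $|y_1-y_2|\le r_*$, then $y_1$ and $y_2$ are joined by a curve $\gamma\subset\R^2\setminus D$ such that, for all $w\in\gamma$,
\[
|w-y_1|\le A|y_1-y_2|,\qquad \dist(w,D)\ge A^{-1}\min(|w-y_1|,|w-y_2|).
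\]
\end{lemma}

\begin{proof}
The complement of $D$ has finitely many components. Each is a quasisymmetric image of the closed unit disc or of its closed exterior. Take $r_*$ smaller than the distances between the components and than half of their diameters. Then (i) follows from connectedness.

Any two points $y_1,y_2$ of the closed disc, or of its closed exterior, can be joined in that set by a curve whose points $w$ satisfy $|w-y_1|\le C|y_1-y_2|$ and $\min_i|w-y_i|\le C|w-z|$ for all $z\in\bS$. Quasisymmetric maps preserve both conditions, with a different constant. This gives (ii).
\end{proof}

The next lemma says that two chords with nearby endpoints enclose an empty sector.

\begin{lemma}\label{sector}
Let $A_1=8(A+2)$, $0<\omega\le1$, $r>0$ and $R\le r_*$. Suppose that chords $\xi$ and $\eta$ have lengths at least $R$, that $|\xi^+-\eta^+|\le r$, and that the angle between their directions is at least $\omega$. Let $\Sigma_1,\Sigma_2$ be the two closed sectors with vertex $0$ and aperture $\omega/2$ that have a side in direction $-v(\xi)$. Then one of the sets $\xi^++\Sigma_i$ contains no point $y\in K$ with
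\[
A_1r/\omega\le|y-\xi^+|\le R/A_1 .
\]
\end{lemma}

\begin{proof}
Suppose that both sets contain such points, say $y_1$ and $y_2$. Write $x=\xi^+$ and $\rho=8r/\omega$, and consider the annulus $\mathcal{A}=\{y:\rho<|y-x|<R/2\}$. Both chords cross it. Seen from $x$, the points of $\eta\cap\mathcal{A}$ lie within the angle $\arcsin(\omega/8)<\omega/4$ of the direction $-v(\eta)$, so they avoid both sectors. Thus $\xi$ and $\eta$ cut $\mathcal{A}$ into two components, one containing $y_1$ and the other $y_2$.

Let $\gamma$ be the curve from Lemma \ref{cigar}. For $w\in\gamma$ we have $|w-x|\le(1+2A)R/A_1<R/2$. If $|w-x|\le\rho$, then $\min_i|w-y_i|\ge(A+1)\rho$. This gives $\dist(w,D)>\rho$, which is impossible because $x\in\overline D$. So $\gamma$ stays in $\mathcal{A}$. It must then meet $\xi\cup\eta\subset D$, a contradiction.
\end{proof}

We call a curve \emph{monotone} if some nonzero linear functional is nondecreasing along it. Porosity on lines implies porosity on all such curves, with a single constant.

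\begin{lemma}\label{monotone}
There exists $M\ge1$ with the following property. If $\Gamma$ is an unbounded monotone curve, $x\in\Gamma$, $\rho>0$ and $\dist(x,K)\le\rho$, then $\Gamma\cap B(x,M\rho)$ contains an arc of diameter at least $\rho$ on which $\rho<\dist(\cdot,K)<2\rho$.
\end{lemma}

\begin{proof}
Choose orthonormal coordinates so that the horizontal coordinate is monotone along $\Gamma$. For $p,q\in\Gamma$, let $\sigma(p,q)\le1$ be their horizontal distance divided by $|p-q|$.

Suppose that $|p-q|\ge4\rho/\kappa$ and that the arc between $p$ and $q$ stays within distance $2\rho$ of $K$. By $\mathbf{H2}$, some $z\in[p,q]$ is at distance at least $d=\kappa|p-q|/2$ from the arc. The arc meets the horizontal line through $z$, and it lies in the vertical strip determined by $p$ and $q$. Hence
\begin{equation}\label{ratio}
\sigma(p,q)\ge\kappa/2 .
\end{equation}
The arc also meets the line through $z$ perpendicular to $[p,q]$, at a point $p'$. Both $|p-p'|$ and $|p'-q|$ are at least $d$, and their sum is at least $(1+\kappa^2)^{1/2}|p-q|$. Horizontal distances add along $\Gamma$. So for one of the pairs $(p,p')$ and $(p',q)$, the value of $\sigma$ is at most $(1+\kappa^2)^{-1/2}\sigma(p,q)$.

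Fix $i$ with $(1+\kappa^2)^{-i/2}<\kappa/2$ and let $M=1+(4/\kappa)(2/\kappa)^i$. If $|p-q|\ge(M-1)\rho$, we can repeat the last step $i$ times and obtain a pair that contradicts \eqref{ratio}. Therefore, if we follow $\Gamma$ from $x$, the distance to $K$ exceeds $2\rho$ before we leave $B(x,M\rho)$. This distance is a 1-Lipschitz function, so the lemma follows.
\end{proof}

In the next estimate it is essential that the exponent is linear in the aperture.

\begin{lemma}\label{graph}
Let $\Sigma$ be a closed sector with vertex $0$ and aperture $\omega\in(0,1]$, and let $v\in\Sigma\cap\bS$. Suppose that $G\subset K$ has diameter at most $R$, and that $x-x'\notin\Sigma$ whenever $x,x'\in G$ and $|x-x'|\ge\rho>0$. Then the orthogonal projection of $G$ on $v^\perp$ has outer measure at most $CR(\rho/R)^{c\omega}$.
\end{lemma}

\begin{proof}
Since $\omega^{-\omega}$ is bounded, the claim is trivial if $3\rho/\omega>R$. Assume the opposite. Let the bisector of $\Sigma$ be vertical, and let $G_0$ be a maximal $\rho$-separated subset of $G$. Differences of its points avoid $\Sigma$ and $-\Sigma$. So $G_0$ lies on the graph $\{\Gamma(s):s\in\R\}$ of a function with Lipschitz constant $2/\omega$, and $|\Gamma(s)-\Gamma(s')|\le3|s-s'|/\omega$. Let $G_1$ be the projection of $G_0$ on the horizontal axis, and put
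\[
S_t=\{s:\dist(s,G_1)\le Mt,\ \dist(\Gamma(s),K)\le t\},\qquad t>0 .
\]

Choose a maximal $2Mt$-separated subset of $S_t$. It has at least $|S_t|/(4Mt)$ points. For each such point $s$, Lemma \ref{monotone} gives an interval of length at least $\omega t/3$ contained in $(s-Mt,s+Mt)\cap(S_{2t}\setminus S_t)$. These intervals are disjoint, so
\[
|S_{2t}|\ge\Big(1+\frac{\omega}{12M}\Big)|S_t| .
\]
Since $|S_R|\le CR$, iteration gives $|S_t|\le CR(t/R)^{c\omega}$ for $t\le R$.

Take $t=3\rho/\omega$. Then $S_t$ contains the $\rho$-neighborhood of $G_1$, so $G_1$ is covered by $C|S_t|/\rho$ intervals of length $\rho$. The vector $v$ makes an angle at most $\omega/2$ with the vertical. Hence the distance between the projections of two points of $\Gamma$ on $v^\perp$ is at most twice their horizontal distance. It follows that the projection of $G$ is covered by $C|S_t|/\rho$ intervals of length $4\rho$. Its outer measure is at most $C|S_t|\le CR(\rho/R)^{c\omega}$.
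\end{proof}

We now restrict attention to a family of long chords. Suppose that, after a similarity transformation, $B(0,10)\subset D$ and $r_*\ge10$. The corresponding \emph{beam} $\calB$ consists of the chords which pass through $(s,0)$ in the direction of $(a,1)$, for some $s,a\in[-1,1]$. On $\calB$ we have $\ell\ge1$ and $d\lambda=(1+a^2)^{-3/2}ds\,da$. Countably many beams cover all the chords. A similarity replaces the norm of $\calH$ by an equivalent one, so we may fix a beam and work in its coordinates.

Let $r_k=2^{-k}$ and $I=[-2,2)$. For $|a|\le1$ and $s\in I$, define the profile of the wall and the lit region by
\begin{align*}
h_a(s)&=\inf\{y>0:(s+ay,y)\notin D\},\\
L_a&=\{(s+ay,y):s\in I,\ 0\le y<h_a(s)\}\subset D .
\end{align*}
We call $(s,y)$ the sheared coordinates of $(s+ay,y)$. For $s\in I$, let $g_{a,m}(s)$ be the supremum of $h_a$ over the half-open dyadic interval of length $r_m$ that contains $s$. Let $g_{a,m}=0$ outside $I$.

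\begin{lemma}\label{variation}
For $|a|\le1$ and $m\ge0$, the total variation of $g_{a,m}$ is at most $C(m+1)$, and
\begin{equation}\label{below}
h_a(s)\ge\min\left(g_{a,m}(s-r_m),g_{a,m}(s+r_m)\right)-Cr_m,\qquad s\in I .
\end{equation}
\end{lemma}

\begin{proof}
We drop the subscript $a$. We first show that the profile has no narrow valleys: for $s_1<s_2<s_3$ in $I$ and $d=s_3-s_1$,
\begin{equation}\label{valley}
h(s_2)\ge\min(h(s_1),h(s_3))-Cd .
\end{equation}
Since $h$ is bounded, we may assume that $4Ad\le r_*$. Suppose that $h(s_2)<\min(h(s_1),h(s_3))-2Ad$, and let $y_1\in K$ have sheared coordinates $(s_2,h(s_2))$. Use Lemma \ref{cigar} to find $y_2\notin D$ at distance $4Ad$ from $y_1$, and a curve $\gamma$ joining them. Let $w$ be the first point of $\gamma$ at distance $2Ad$ from $y_1$. Then $\dist(w,D)\ge2d$. Before reaching $w$, the curve stays below the height $\min(h(s_1),h(s_3))$. It cannot cross the base $I\times\{0\}$, nor the rays issued from $s_1$ and $s_3$, because they lie in $D$. So $w$ lies between the two rays and $\dist(w,D)\le d$. This contradiction proves \eqref{valley}, and \eqref{below} follows at once.

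Now list the values of $g_{m+1}$ on consecutive intervals of length $r_{m+1}$. In each pair of sibling intervals, mark one with the larger value. The marked values are the consecutive values of $g_m$. Between consecutive marked values $p$ and $q$ there are at most two unmarked ones. Each is at most the value of its sibling and, by \eqref{valley}, at least $\min(p,q)-Cr_m$. Raising each of them by at most $Cr_m$ makes the list monotone between $p$ and $q$. An unmarked value at either end of the list lies between $0$ and its neighbor, so it adds no variation. The list has $8/r_m$ terms. Hence the variation of $g_{m+1}$ exceeds that of $g_m$ by at most $C$.
\end{proof}

Partition the plane into half-open dyadic squares of side $r_k$. Let $N_a(k)$ be the number of those that contain a point $x\in K$ with $\dist(x,L_a)\le r_k$, and let
\[
q_k=r_k\int_{-1}^1N_a(k)\,da .
\]

\begin{lemma}\label{count}
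For $|a|\le1$ and $m\ge0$, we have $\sum_{k=0}^mr_kN_a(k)\le C(m+1)$. Consequently, $\sum_{k=0}^mq_k\le C(m+1)$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the graph of $g_{a,m}$ over $\R$ in sheared coordinates, with the jumps filled in by segments. It is an unbounded monotone curve.

Suppose that $k\le m$, $x\in K$ and $\dist(x,L_a)\le r_k$. We claim that $\dist(x,\Gamma)\le C_1r_k$ for a constant $C_1$. Let $(s,y)$ be the sheared coordinates of $x$. We have $y>0$, because $B(0,10)\subset D$. If $s\notin I$, then $x$ lies above $\Gamma$. If $s\in I$, then $y\ge h_a(s)$, and by \eqref{below} some point within $Cr_m$ of $x$ lies on or above $\Gamma$. On the other hand, $L_a$ lies on or below $\Gamma$. The claim follows.

Let $\rho_k=C_1r_k$. For each square counted by $N_a(k)$, apply Lemma \ref{monotone} with $\rho=\rho_k$ at a point of $\Gamma$ within $\rho_k$ of the corresponding $x$. The resulting discs of radius $M\rho_k$ have bounded overlap. Thus the set
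\[
\{z\in\Gamma:\rho_k<\dist(z,K)<2\rho_k\}
\]
has length at least $cr_kN_a(k)$. These sets are disjoint for different $k$, and they lie in a fixed bounded region. By Lemma \ref{variation}, the length of $\Gamma$ in that region is at most $C(m+1)$.
\end{proof}

Fix a Borel set $F\subset\calB$ with $\lambda(F)>0$, and let $\nu$ be the image of $\lambda|_F$ under the map $\xi\mapsto\xi^+$. The next two lemmas are precise versions of the statement that the window at scale $r_k$ has angle of order $1/k$. We begin with the lower bound.

\begin{lemma}\label{lower}
Let $I_k=r_k^{-1}(\nu\times\nu)\{(x,x'):|x-x'|\le2r_k\}$. For all large $m$,
\[
\sum_{k=m+1}^{2m}I_k\ge c .
\]
\end{lemma}

\begin{proof}
Let $\eps=\delta/m$, where $\delta>0$ will be fixed in a moment. Call the chord with parameters $(s,a)$ \emph{good} if
\[
|g_{a,3m}(s')-g_{a,3m}(s)|\le\frac{|s'-s|}{2\eps}\qquad\text{for all }s'\in\R .
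\]
Apply the Hardy--Littlewood maximal inequality to the variation measure of $g_{a,3m}$. By Lemma \ref{variation}, for each $a$ the set of bad $s$ has measure at most $C\eps m=C\delta$. We fix $\delta$ so that the good chords in $F$ have measure at least $\lambda(F)/2$.

Let $\xi$ be a good chord with parameters $(s,a)$. Let $z$ be its point at the height $y_0=h_a(s)-r_{2m}/2$, so that $|z-\xi^+|\le r_{2m}$. By \eqref{below}, if $m$ is large, then for all $s'\in I$,
\[
h_a(s')\ge h_a(s)-\frac{|s'-s|+r_{3m}}{2\eps}-Cr_{3m}>y_0-\frac{|s'-s|}{2\eps}.
\]
Suppose that $|a'|\le1$ and $|a'-a|\le\eps$, and consider the line through $z$ in the direction of $(a',1)$. Its point at height $y\in[0,y_0]$ has sheared coordinates $(s',y)$ with $|s'-s|\le\eps(y_0-y)$. For large $m$ we have $s'\in I$, and then $h_a(s')>y$. So the segment of this line between the base and $z$ lies in $D$. In other words, $z\in L_{a'}$.

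Let $a'$ run through an $\eps$-net of $[-1,1]$ with at most $3/\eps$ elements. We have shown that, for $k\le2m$, the final points of all good chords lie in $P_k:=\sum_{a'}N_{a'}(k)$ dyadic squares of side $r_k$. By the Cauchy--Schwarz inequality, $I_k\ge\lambda(F)^2/(4r_kP_k)$. By Lemma \ref{count}, $\sum_{k\le2m}r_kP_k\le Cm/\eps\le Cm^2$. A second application of the Cauchy--Schwarz inequality gives
\[
\sum_{k=m+1}^{2m}\frac1{r_kP_k}\ge\frac{m^2}{Cm^2}. \qedhere
\]
\end{proof}

For integers $0\le j\le l$ and $x\in\R^2$, let
\[
\theta_{j,l}(x)=r_l^{-1}\,\lambda\{\eta:\ell(\eta)\ge r_j,\ |\eta^+-x|\le6r_l\}.
\]
This measures the angle under which the piece of the wall of size $r_l$ near $x$ sees as far as the distance $r_j$.

\begin{lemma}\label{upper}
Let $0\le j\le l$ and $0<\omega\le1$.

(i) Let $W\subset\calB$ be a Borel set. Suppose that for each $\xi\in W$ there is a chord $\eta$ with $\ell(\eta)\ge r_j$ and $|\eta^+-\xi^+|\le6r_l$, whose direction makes an angle at least $\omega$ with $v(\xi)$. Then
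\[
\lambda(W)\le Cq_j2^{-c\omega(l-j)} .
\]

(ii) We have $\int\theta_{j,l}^2\,d\nu\le Cq_j(l-j+1)^{-2}$.
\end{lemma}

\begin{proof}
(i) Fix $a$ and consider the chords of $W$ with this slope. Their final points lie in $K\cap\overline{L_a}$, so they are covered by $CN_a(j)$ sets of diameter at most $r_j/A_1$. Apply Lemma \ref{sector} with $r=6r_l$ and $R=r_j$. Split the final points in each covering set into two classes, according to which of the two sectors is empty.

Each class satisfies the assumptions of Lemma \ref{graph}, with aperture $\omega/2$, $R=r_j$, $\rho=6A_1r_l/\omega$, and $v$ opposite to the direction of the chords. Since $\omega^{-\omega}$ is bounded, the corresponding parameters $s$ form a set of outer measure at most $Cr_j2^{-c\omega(l-j)}$. Sum over the classes and integrate in $a$.

(ii) By \eqref{local}, $\theta_{j,l}\le98\pi^2$. By the same estimate, the chords whose directions are within $t$ of $v(\xi)$ contribute at most $98\pi t$ to $\theta_{j,l}(\xi^+)$. So part (i) applies, with $\omega=\min(t,1)$, to the set $\{\xi\in\calB:\theta_{j,l}(\xi^+)>98\pi t\}$. Therefore
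\[
\int\theta_{j,l}^2\,d\nu\le Cq_j\int_0^\pi t\,2^{-ct(l-j)}dt\le\frac{Cq_j}{(l-j+1)^2}. \qedhere
\]
\end{proof}

We are ready to define the test functions. Let $\psi:\R^2\to[0,1]$ be a 1-Lipschitz function, equal to 1 on $B(0,2)$ and to 0 outside $B(0,3)$. For $m\ge2$, put
\[
f_k(y)=\frac1{r_k}\int\psi\Big(\frac{y-x}{r_k}\Big)\nu(dx),\qquad u_m=\frac1{\log m}\sum_{k=1}^mf_k .
\]
The function $u_m$ is nonnegative and Lipschitz. Up to normalization, it is comparable to the potential $\int|y-x|^{-1}\nu(dx)$, truncated at distances $r_m$ and $1$.

\begin{lemma}\label{energy}
(i) We have $\liminf_{m\to\infty}\int_Fu_m^+\,d\lambda>0$.

(ii) We have $\sup_m\|u_m^+\|<\infty$.

(iii) Suppose that $F$ is compact in $K\times\bS$. Let $G$ be a compact set of chords, disjoint from $F$, on which $\ell\ge r_j$ for some $j\ge0$. Then $\int_Gu_m^+\,d\lambda\to0$.
\end{lemma}

\begin{proof}
(i) We have $\int f_k\,d\nu\ge I_k$. Apply Lemma \ref{lower} to dyadic blocks of indices to get $\sum_{k\le m}I_k\ge c\log m$ for large $m$.

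(ii) Let $F_k(y)=r_k^{-1}\nu(B(y,3r_k))$ and $w_k(\xi)=\min(1,\ell(\xi)/r_k)$. Then $f_k\le F_k$, $\ell\le Cw_k$, and
\[
|f_k(\xi^+)-f_k(\xi^-)|\le w_k(\xi)\left(F_k(\xi^+)+F_k(\xi^-)\right).
\]
Expand the squares in the definition of the norm, and use the invariance of $\lambda$ under reversal and the bound $w_l\le1$. This gives
\begin{equation}\label{gram}
\|u_m^+\|^2\le\frac{C}{\log^2m}\sum_{1\le k\le l\le m}T_{k,l},\qquad
T_{k,l}:=\int w_k(\xi)F_k(\xi^+)F_l(\xi^+)\,\lambda(d\xi).
\end{equation}

Let $k\le l$. If $|\xi^+-x|\le3r_l$, then $F_k(\xi^+)\le\theta_{0,k}(x)$, because the chords in $F$ have length at least 1. By Fubini's theorem,
\[
T_{k,l}\le\int\theta_{0,k}(x)\Big(\frac1{r_l}\int_{\{|\xi^+-x|\le3r_l\}}w_k\,d\lambda\Big)\nu(dx).
\]
Note that
\[
w_k\le2\sum_{j=k}^l2^{k-j}\bone_{\{\ell\ge r_j\}}+\frac{\ell}{r_k}\bone_{\{\ell<r_l\}} .
\]
By \eqref{local}, the expression in large parentheses is thus at most
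\[
2\sum_{j=k}^l2^{k-j}\theta_{j,l}(x)+C2^{k-l}.
\]
Now use the Cauchy--Schwarz inequality, Lemma \ref{upper} (ii), and the bounds $q_0\le C$ and $q_j^{1/2}\le1+q_j$. We obtain
\[
T_{k,l}\le\frac Ck\sum_{j=k}^l2^{k-j}\,\frac{1+q_j}{l-j+1}.
\]
We sum first over $l$ and then over $k$:
\[
\sum_{1\le k\le l\le m}T_{k,l}\le C\log m\sum_{j=1}^m(1+q_j)\sum_{k=1}^j\frac{2^{k-j}}k\le C\log m\sum_{j=1}^m\frac{1+q_j}j .
\]
By Lemma \ref{count}, each dyadic block of indices contributes at most $C$ to the last sum, so that sum is at most $C\log m$. In view of \eqref{gram}, this proves (ii).

(iii) The sets $F$ and $G$ are a positive distance apart in $K\times\bS$. Hence there is $\omega\in(0,1]$ such that the following holds for all large $k$. If $\xi\in F$, $\eta\in G$ and $|\xi^+-\eta^+|\le3r_k$, then the directions of $\xi$ and $\eta$ make an angle at least $\omega$. By Fubini's theorem,
\[
\int_Gf_k(\eta^+)\,\lambda(d\eta)\le\int_Fr_k^{-1}\lambda\{\eta\in G:|\eta^+-\xi^+|\le3r_k\}\,\lambda(d\xi).
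\]
For $k\ge j$, the integrand on the right is bounded by a constant, by \eqref{local}. For large $k$ it vanishes outside a set of measure at most $Cq_j2^{-c\omega(k-j)}$, by Lemma \ref{upper} (i). So $\sum_k\int_Gf_k^+\,d\lambda<\infty$. Division by $\log m$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
Let $\Lambda$ be a continuous linear functional on $\calH$ that vanishes on all the functions $u^+$. We have to show that $\Lambda=0$.

Let $\calH_r$ consist of the functions in $\calH$ that vanish outside $\{\ell\ge r\}$. On $\calH_r$, the norm is equivalent to that of $L^2(\lambda)$. Hence there is a function $g$, square integrable on each set $\{\ell\ge r\}$, such that $\Lambda(f)=\int fg\,d\lambda$ for all $f\in\bigcup_{r>0}\calH_r$. This union is dense in $\calH$, because $f\bone_{\{\ell\ge r\}}\to f$ by dominated convergence. So it suffices to prove that $g=0$ almost everywhere.

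Suppose otherwise. After changing the sign of $\Lambda$ if necessary, we can find a beam $\calB$ and a compact set $F\subset\calB$ of positive measure on which $g>0$. By Lemma \ref{energy} (ii), the corresponding functions $u_m^+$ have a subsequence converging weakly to some $f\in\calH$. Clearly $f\ge0$ and $\Lambda(f)=0$. Integration over a subset of $\{\ell\ge r\}$ is a continuous functional on $\calH$. So part (i) of the lemma gives $\int_Ff\,d\lambda>0$. Part (iii) and the inner regularity of $\lambda$ show that $f=0$ almost everywhere outside $F$. Thus $\Lambda(f)=\int_Ffg\,d\lambda>0$, a contradiction.
\end{proof}

\section{Reflections in a fractal domain: proofs}\label{sec:proofs}

Let $\lambda_n$ be the kinematic measure on the chords of $D_n$. If a chord is described by its initial point $x$ and its angle $\theta$ with the inner normal, then $\lambda_n$ is the finite measure $\cos\theta\,d\theta\,dx$. The kernels in ($\mathbf{A}$) combine into a Markov operator $\calR$ on $L^2(\lambda_n)$. It is self-adjoint, and its spectrum lies in $[-1+\alpha,1]$.

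The consecutive chords of the ray form a Markov chain in which $\xi_i$ has the conditional distribution $\calR(\bar\xi_{i-1},\cdot)$. The measure $\lambda_n$ is invariant for this chain. By self-adjointness, the stationary chain $(\xi_i)_{i\in\mathbb Z}$ has the same law as $(\bar\xi_{-i})_{i\in\mathbb Z}$. The process $(Q^n,V^n)$ is the suspension flow over the chain, with roof function $\ell$. The usual properties of suspension flows and \eqref{area} give the following facts (cf.\ \cite{CPSV09} for the Lambertian case).
\begin{itemize}
\item The process is defined for all times for almost every initial condition, and the uniform distribution on $D_n\times\bS$ is stationary.
\item The law of the stationary process is invariant under simultaneous reversal of time and velocity.
\item If the stationary process uses the chords $\xi_0,\dots,\xi_J$ during the time interval $[0,t]$, then for $\varphi\ge0$,
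\begin{equation}\label{palm}
\E\sum_{i=1}^J\varphi(\xi_i)=\frac t{2\pi|D_n|}\int\varphi\,d\lambda_n .
\end{equation}
\end{itemize}

\begin{lemma}\label{martingale}
Suppose that $\Delta\in L^2(\lambda_n)$ and $\Delta(\bar\xi)=-\Delta(\xi)$. For the stationary process,
\[
\E\Big(\sum_{i=1}^J\left(\Delta(\xi_{i-1})+\Delta(\xi_i)\right)\Big)^2\le\frac{2t}{\pi\alpha^2|D_n|}\int\Delta^2d\lambda_n .
\]
\end{lemma}

\begin{proof}
Solve $f+\calR f=\Delta$. The spectral assumption gives $\int f^2d\lambda_n\le\alpha^{-2}\int\Delta^2d\lambda_n$. Let
\[
X=\sum_{i=1}^J\left(f(\xi_i)-\calR f(\bar\xi_{i-1})\right),\qquad
\bar X=\sum_{i=1}^J\left(f(\bar\xi_{i-1})-\calR f(\xi_i)\right).
\]
The event $\{J\ge i\}$ is determined by the trajectory before the $i$-th reflection. So $X$ is a sum of martingale differences, and \eqref{palm} yields
\[
\E X^2\le\E\sum_{i=1}^Jf(\xi_i)^2\le\frac t{2\pi\alpha^2|D_n|}\int\Delta^2d\lambda_n .
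\]
The variable $\bar X$ is the same functional of the reversed process, so $\E\bar X^2=\E X^2$. Finally,
\[
X-\bar X=\sum_{i=1}^J\left(\Delta(\xi_i)-\Delta(\bar\xi_{i-1})\right)=\sum_{i=1}^J\left(\Delta(\xi_{i-1})+\Delta(\xi_i)\right). \qedhere
\]
\end{proof}

For $(z,v)\in D\times\bS$, let $\tau(z,v)=\inf\{t>0:z+tv\notin D\}$. Define $\bar\tau$ and $\tau_n$ in the same way, with $\overline D$ and $D_n$ in place of $D$.

\begin{lemma}\label{exit}
For almost every $(z,v)\in D\times\bS$ we have $\bar\tau(z,v)=\tau(z,v)$. At every such point, $\tau$ is continuous and $\tau_n(z,v)\to\tau(z,v)$.
\end{lemma}

\begin{proof}
Suppose that $\bar\tau(z,v)>\tau(z,v)$, and let $x=z+\tau(z,v)v$. Then $\overline D$ contains a segment with direction $v$ centered at $x$. Suppose that $K$ has points arbitrarily close to $x$ strictly on each side of this segment. A curve from Lemma \ref{cigar} joining two such points crosses the segment at a point $w$ with $\dist(w,D)>0$, which is impossible. Hence $x$ is a local extremum, on $K$, of the coordinate orthogonal to $v$. A function on $K$ has only countably many local extreme values. So, for each $v$, the exceptional points $z$ lie on countably many lines.

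If $\bar\tau(z,v)=\tau(z,v)$, then the segments $[z,z+tv]$ with $t<\tau(z,v)$ are compact subsets of $D$, and $z+tv\notin\overline D$ for some $t$ arbitrarily close to $\tau(z,v)$. Together with $\mathbf{H3}$, this gives the remaining claims.
\end{proof}

Lemma \ref{exit} has the following consequence. Let $\varphi$ be a function of an oriented segment, continuous in its two distinct endpoints, with $|\varphi|\le C\ell$ for the chords of $D$ and of $D_n$, $n$ large. By \eqref{area}, $\int\varphi\,d\lambda_n$ is the integral over $D_n\times\bS$ of the bounded function $\varphi/\ell$, evaluated at the chord through $(z,v)$. Since $\bone_{D_n}\to\bone_D$ almost everywhere, bounded convergence gives
\begin{equation}\label{conv}
\int\varphi\,d\lambda_n\to\int\varphi\,d\lambda .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
We first consider the stationary processes.

\emph{Step 1. The ray stays near its initial line.}
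Let $g(z,v)$ be one of the coordinates of $\left(v\otimes v,\ z-\langle z,v\rangle v\right)$. These coordinates depend only on the unoriented line through $z$ with direction $v$, and they determine that line. So $g$ is a bounded function of a chord, with $g(\bar\xi)=g(\xi)$, and $g\in\calH$. Given $\eps>0$, use Theorem \ref{density} to find a Lipschitz function $u$ with $\|u^+-g\|^2<\eps$. Put
\[
\Delta(\xi)=u(\xi^+)-u(\xi^-),\qquad U(\xi)=\tfrac12\left(u(\xi^+)+u(\xi^-)\right).
\]
Then $\int\Delta^2d\lambda<\eps$ and $\int(U-g)^2\ell\,d\lambda<\eps$. By \eqref{conv}, the same inequalities hold for $\lambda_n$ when $n$ is large.

Fix $t$. Since $\xi_{i-1}^+=\xi_i^-$, the sum in Lemma \ref{martingale} equals $2(U(\xi_J)-U(\xi_0))$. By stationarity, $\xi_0$ and $\xi_J$ both have the distribution $\ell\,d\lambda_n/(2\pi|D_n|)$. It follows that
\[
\limsup_{n\to\infty}\E\left(g(\xi_J)-g(\xi_0)\right)^2\le C(1+t\alpha^{-2})\eps .
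\]
As $\eps$ is arbitrary, the distance from $Q^n(t)$ to the initial line tends to 0 in probability.

\emph{Step 2. Identification of the limit.}
The paths $Q^n$ are 1-Lipschitz and uniformly bounded. So the laws of $(Q^n(0),V^n(0),Q^n)$ are tight for locally uniform convergence of paths. Let $(Z,V,Q)$ be a subsequential limit. By Skorokhod's representation, we may assume that the convergence is almost sure. The pair $(Z,V)$ is uniform on $D\times\bS$, and each $Q(t)$ is uniform on $D$.

The continuous path $Q$ stays in $\overline D$ and, by Step 1, on the line $Z+\R V$. By Lemma \ref{exit}, it cannot leave the closure of the chord $\xi$ through $(Z,V)$.

If $Q$ stays in $D$ during a compact time interval, then $Q^n$ has no reflections in that interval for large $n$. So $Q$ moves with a constant unit velocity on each component of the set $\{t:Q(t)\in D\}$. On the first component this velocity is $V$. Every other component has length $\ell(\xi)$, and during it $Q$ runs from one end of $\xi$ to the other. By Fubini's theorem, the set $\{t:Q(t)\notin D\}$ has measure zero almost surely, so there are no gaps between consecutive components. Hence $Q$ is the path $Q^\infty$ with initial condition $(Z,V)$.

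By Lemma \ref{exit}, the map from the initial condition to $Q^\infty$ is continuous almost everywhere. We conclude that $\sup_{t\le T}|Q^n(t)-Q^\infty(t)|\to0$ in probability for the stationary processes.

\emph{Step 3. Other initial distributions.}
Fix $\delta>0$. For $(z,v)\in(D\cap D_n)\times\bS$, let $p_n(z,v)$ be the probability that $\sup_{t\le T}|Q^n(t)-Q^\infty(t)|>\delta$ when both paths start from $(z,v)$. Put $p_n=1$ on the rest of $D\times\bS$. By Step 2, $p_n\to0$ in Lebesgue measure. Since $0\le p_n\le1$, the integral of $p_n$ against any fixed density tends to 0.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tire}]
Let $b(\xi)$ be the increment of the angular coordinate along $\xi$. Then $b(\bar\xi)=-b(\xi)$. Moreover, $|b|\le C\ell$ for the chords of $D$ and of $D_n$, $n$ large, because these domains stay away from the origin. In particular, $b/2\in\calH$. Given $\eps>0$, choose a Lipschitz function $u$ with $\|u^+-b/2\|^2<\eps$, and let
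\[
\Delta(\xi)=b(\xi)-u(\xi^+)+u(\xi^-).
\]
Then $\int\Delta^2d\lambda<\eps$. By \eqref{conv}, $\int\Delta^2d\lambda_n<\eps$ for large $n$. For this $\Delta$, the sum in Lemma \ref{martingale} differs from $2(\beta^n(t)-\beta^n(0))$ by a quantity that is bounded uniformly in $t$. Hence, for large $n$,
\[
\limsup_{t\to\infty}\frac1t\,\E\left(\beta^n(t)-\beta^n(0)\right)^2\le\frac{\eps}{2\pi\alpha^2|D_n|}.
\]
Since $|D_n|\to|D|$ and $\eps$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pore}]
Let $Y$ be uniform on $(0,1/2)$ and independent of $(Z,V)$. The initial condition $(Z-Y\dist(Z,K)V,\,V)$ has an absolutely continuous distribution. With probability tending to one, the ray started in this way passes through $Z$ before its first reflection. So the conclusion of Theorem \ref{main} also holds for the initial condition $(Z,V)$.

By Remark \ref{examples} (i), the final point of the chord through $(Z,V)$ almost surely does not belong to $\partial H_1$. If it lies in the interior of $H_1$, then for large $n$ the ray $Q^n$ reaches $H_1$ before its first reflection. Otherwise, $Q^\infty$ stays at a positive distance from $H_1$, and it visits the interior of $H_0$ before time $2\diam D$. In that case $Q^n$ returns to $H_0$ before hitting $H_1$, except on an event whose probability tends to zero.
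\end{proof}

\begin{thebibliography}{99}

\bibitem{ABS} O.~Angel, K.~Burdzy and S.~Sheffield. Deterministic approximations of random reflectors. \emph{Trans. Amer. Math. Soc.} 365 (2013), 6367--6383.

\bibitem{BJ} C.~J.~Bishop and P.~W.~Jones. Wiggly sets and limit sets. \emph{Ark. Mat.} 35 (1997), 201--224.

\bibitem{BG} K.~Burdzy and C.-E.~Gauthier. Knudsen gas in flat tire. \emph{Ann. Appl. Probab.} 29 (2019), 217--263.

\bibitem{BT} K.~Burdzy and T.~Tadi\'c. Can one make a laser out of cardboard? \emph{Ann. Appl. Probab.} 27 (2017), 1951--1991.

\bibitem{C} A.~Cohen. Fractal uncertainty in higher dimensions. \emph{Ann. of Math.} 202 (2025).

\bibitem{CPSV09} F.~Comets, S.~Popov, G.~M.~Sch\"utz and M.~Vachkovskaia. Billiards in a general domain with random reflections. \emph{Arch. Ration. Mech. Anal.} 191 (2009), 497--537.

\bibitem{CPSV10} F.~Comets, S.~Popov, G.~M.~Sch\"utz and M.~Vachkovskaia. Quenched invariance principle for the Knudsen stochastic billiard in a random tube. \emph{Ann. Probab.} 38 (2010), 1019--1061.

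\bibitem{GH} F.~W.~Gehring and K.~Hag. \emph{The Ubiquitous Quasidisk.} American Mathematical Society, 2012.

\bibitem{H} B.~Hapke. \emph{Theory of Reflectance and Emittance Spectroscopy.} Second edition, Cambridge University Press, 2012.

\bibitem{JJMO} E.~J\"arvenp\"a\"a, M.~J\"arvenp\"a\"a, P.~MacManus and T.~C.~O'Neil. Visible parts and dimensions. \emph{Nonlinearity} 16 (2003), 803--818.

\bibitem{LN} M.~L.~Lapidus and R.~G.~Niemeyer. Towards the Koch snowflake fractal billiard: computer experiments and mathematical conjectures. \emph{Contemp. Math.} 517 (2010), 231--263.

\bibitem{LZ} T.~J.~Lyons and W.~Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque} 157--158 (1988), 249--271.

\bibitem{MC} K.~Malek and M.-O.~Coppens. Effects of surface roughness on self- and transport diffusion in porous media in the Knudsen regime. \emph{Phys. Rev. Lett.} 87 (2001), 125505.

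\bibitem{MV} O.~Martio and M.~Vuorinen. Whitney cubes, $p$-capacity, and Minkowski content. \emph{Exposition. Math.} 5 (1987), 17--40.

\bibitem{P} A.~Plakhov. Mathematical retroreflectors. \emph{Discrete Contin. Dyn. Syst.} 30 (2011), 1211--1235.

\bibitem{RZBK} S.~Russ, S.~Zschiegner, A.~Bunde and J.~K\"arger. Lambert diffusion in porous media in the Knudsen regime: equivalence of self-diffusion and transport diffusion. \emph{Phys. Rev. E} 72 (2005), 030101.

\end{thebibliography}

\end{document}
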